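\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\VVV}{\mathcal V}
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\Cl}{\operatorname{Cl}_2}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Almost alternating sign patterns in the full range of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kalita--Kundu--Storzer--Wang proved that the coefficients of three $q$-series from Ramanujan's Lost Notebook alternate in sign outside a set of density zero. Their theorem rests on the sums $\sum\chi(m)(-q)^{am^2+bm}/(-q;q^2)_{rm}$ with $a=2$, $r\le2$ and $\chi(m)=(-1)^m$. We prove it for every non-zero real periodic $\chi$ and all positive integers $a,r$ except $a=r=1$, where it can fail. We also locate the failures of the pattern, count them up to a bounded error, and expand the coefficients to all orders. Finally, we settle for all large $k$ the question of these authors on sign patterns of length $k$. The proposed pattern holds unless $k\equiv2\pmod4$, in which case it fails for almost all indices.
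\end{abstract}

\maketitle

\section{Introduction}

Since Hardy--Ramanujan \cite{HR}, the size and sign of the coefficients of a $q$-series have been read off from its behaviour near roots of unity. Without modularity, even deciding which root of unity dominates can be difficult. Andrews \cite{And} drew attention to four such series from Ramanujan's Lost Notebook. With $(w;q)_m:=\prod_{0\le j<m}(1-wq^j)$, they are
\begin{align*}
v_1(q)&:=\sum_{m\ge0}\frac{q^{m(m+1)/2}}{(-q^2;q^2)_m},&
v_2(q)&:=\sum_{m\ge1}\frac{q^{2m^2-m}}{(-q;q^2)_m},\\
v_3(q)&:=\sum_{m\ge0}\frac{(-1)^mq^{m(m+1)/2}}{(-q;q)_m^2},&
v_4(q)&:=\sum_{m\ge0}\frac{(-1)^mq^{2m^2}}{(-q;q^2)_{2m}}.
\end{align*}
He predicted that their coefficients $V_j(n)$ tend to infinity in absolute value and have very regular signs.

The series $v_1$ was treated by Folsom--Males--Rolen--Storzer \cite{FMRS} and El Bachraoui \cite{Bac}. Kalita--Kundu--Storzer--Wang \cite[Theorem A]{KKSW} showed that $V_2$, $V_3$ and $V_4$ have an \emph{almost alternating sign pattern}. For a sequence $V(n)$ this means that $|V(n)|\to\infty$ and $V(n)V(n+1)<0$ outside a set of density zero. Kalita \cite{Kal} then showed that the alternation of these three sequences fails infinitely often.

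We study the family
\begin{equation}\label{eq:family}
\VVV(q):=\sum_{m\ge1}\chi(m)\frac{(-q)^{am^2+bm}}{(-q;q^2)_{rm}}=:\sum_nV(n)q^n,
\end{equation}
where $a,r\ge1$ and $b$ are integers and $\chi:\Z\to\R$ is periodic and not identically zero. The general form of the theorem in \cite[Section 6]{KKSW} covers $\chi(m)=(-1)^m$, $a=2$ and $r\in\{1,2\}$. This includes $v_2$ and $v_4-1$, and an identity of Ramanujan then gives $v_3$. In these cases the saddle point comes from a sixth root of unity. In general it has no closed form. Our main result removes the restrictions on $a$, $r$ and $\chi$, and describes the exceptional set.

\begin{lthm}\label{thm:A}
Let $(a,r)\ne(1,1)$. For every $b$ and $\chi$, the sequence $V(n)$ has an almost alternating sign pattern. If $\chi$ has non-zero mean, there are only finitely many exceptions. If $\chi$ has mean zero, the following hold with $\mu,\nu>0$ and the quadratic polynomial $P$ given in \eqref{eq:P}.
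\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a constant $L$ with the following property. If $n$ is large, $P(j-1)<n<P(j)$, and $d_n:=\min\{n-P(j-1),P(j)-n\}\ge Ln^{-1/2}$, then
\[
\operatorname{sign}V(n)=(-1)^{n+j},\qquad |V(n)|\asymp d_n\,n^{-1}e^{\mu\sqrt n}.
\]
\item The number of positive $n\le X$ with $V(n)=0$ or $V(n)V(n+1)>0$ is $\frac\nu\pi\sqrt X+O(1)$.
\end{enumerate}
Both statements also hold for $-V_3(n)$, with the $\mu,\nu,P$ of $V_4(n)$.
\end{lthm}

The hypothesis on $(a,r)$ cannot be dropped. For $a=r=1$, $b=0$ and $\chi(m)=(-1)^m$, the series $2\VVV(-q)$ is the function $\sigma^*(q)$ of Andrews--Dyson--Hickerson \cite{ADH}. They proved that its $n$-th coefficient vanishes unless $1-24n$ has the form $u^2-6v^2$, so it vanishes for almost all $n$.

Theorem~\ref{thm:A} comes from an asymptotic expansion. If $\chi$ has period $N_0$, put
\[
\hat\chi(\theta):=\frac1{N_0}\sum_{m\bmod N_0}\chi(m)e^{-i\theta m}\qquad\Bigl(\theta\in\frac{2\pi}{N_0}\Z\Bigr).
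\]
Let $\theta_0\in[0,\pi]$ be the least $\theta\ge0$ with $\hat\chi(\theta)\ne0$, and set $A:=a/r^2$, $B:=b/(2r)$ and $\phi:=\theta_0/r$. Let $x_0$ be the solution of
\[
Ax+\log(1-e^{-x})=i\phi
\]
with $0<\Im x_0<\pi$ if $\phi>0$ (see Lemma~\ref{le:path}), and with $x_0>0$ if $\phi=0$. With $p:=1/(e^{x_0}-1)$ and $D:=A+p$, define
\begin{gather*}
W:=\Li(1-e^{-x_0})+\frac{Ax_0^2}2,\qquad \gamma:=\frac{\hat\chi(\theta_0)e^{-Bx_0}}{r\sqrt{2D}},\\
c:=\frac{1+2p}{48}+\frac{B^2}{2D}-\frac{p(1+p)(1+2p+4B)}{8D^2}+\frac{5p^2(1+p)^2}{24D^3}.
\end{gather*}
All branches are principal. Finally, write $\sqrt{2W}=\mu+i\nu$ and, for $\phi>0$,
\begin{equation}\label{eq:P}
\delta:=\frac2\nu\Im\bigl(c\sqrt{2W}\bigr),\qquad P(j):=\frac{\bigl((j+\frac12)\pi-\arg\gamma\bigr)^2}{\nu^2}-\delta.
\end{equation}

\begin{lthm}\label{thm:B}
Let $(a,r)\ne(1,1)$ and $\theta_0>0$. Then $\mu,\nu>0$, and there are constants $e_0=1$, $e_1=c\sqrt{2W}$, $e_2,\dots$ such that, for every $N\ge1$,
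\[
(-1)^nV(n)=\frac1{\sqrt n}\Re\Bigl(\gamma e^{\sqrt{2nW}}\sum_{l<N}e_ln^{-l/2}\Bigr)+O\bigl(n^{-(N+1)/2}e^{\mu\sqrt n}\bigr).
\]
If $\theta_0=0$, then $W>0$, $\gamma$ is real, and the same formula holds with the main term halved.
\end{lthm}

Kalita--Kundu--Storzer--Wang also proposed an extension of their theorem to longer patterns \cite[Section 7]{KKSW}. Let
\[
v^{\{k\}}(q):=(q;q)_\infty\sum_{m\ge1}\frac{q^{m(m-1)}}{(-q;q^k)_m}=:\sum_{n\ge0}V^{\{k\}}(n)q^n.
\]
They asked whether, in almost every block of $k$ consecutive coefficients, the numbers of positive and negative terms are equal for even $k$ and differ by one for odd $k$. This is false in general.

\begin{lthm}\label{thm:C}
Let $k$ be sufficiently large. For almost all $n$, none of $V^{\{k\}}(n),\dots,V^{\{k\}}(n+k-1)$ vanishes, and the numbers of positive and negative terms among them differ by
\[
0\ \text{ if }4\mid k,\qquad 1\ \text{ if $k$ is odd},\qquad 2\ \text{ if }k\equiv2\pmod 4.
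\]
\end{lthm}

The use of a contour integral and a complex saddle point for such series is taken from \cite{FMRS,KKSW}, which build on Garoufalidis--Zagier \cite{GZ}. Comparing arcs through the real part of the square root of a dilogarithm is familiar from Boyer--Goh \cite{BG} and Bridges--Franke--Garnowski \cite{BFG}. The new ingredients are a contour along which this real part is maximal only at the saddle (Lemma~\ref{le:path}), and an inequality showing that $q=-1$ dominates for all parameters (Lemma~\ref{le:dom}). Our estimates are uniform on the whole circle of integration, and we do not use the asymptotic formulas of \cite{FMRS,KKSW}.

Section~\ref{sec:pre} collects the analytic tools. Section~\ref{sec:gen} treats $\VVV(q)$ near the unit circle. Theorems~\ref{thm:B}, \ref{thm:A} and \ref{thm:C} are proved in Sections~\ref{sec:coef}, \ref{sec:sign} and \ref{sec:k}, respectively. Section~\ref{sec:fut} records what remains open.

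\section{Preliminaries}\label{sec:pre}

Throughout, $x=t+i\sigma$ with $t,\sigma$ real, and $h$ is a complex number with $\lambda:=\Re h>0$ and $\psi:=\arg h$. Put $K(w):=(\Re\sqrt w)^2=\frac12(|w|+\Re w)$. The product formula for cosines gives
\begin{equation}\label{eq:K}
\lambda\Re(w/h)=K(w)-|w|\sin^2\bigl(\psi-\tfrac12\arg w\bigr)\le K(w).
\end{equation}

\subsection{Dilogarithms}
For $0\le\omega\le2\pi$ we have $\Li(e^{i\omega})=\frac{\pi^2}6-\frac{\pi\omega}2+\frac{\omega^2}4+i\Cl(\omega)$, where $\Cl'(\omega)=-\log(2\sin\frac\omega2)$. The maximum of $\Cl$ is $G:=\Cl(\pi/3)=1.0149\ldots$. For $A>0$, the functions
\[
\Lambda(x):=\frac{\pi^2}6-\Li(e^{-x}),\qquad S_0(x):=\Lambda(x)-\frac{Ax^2}2,\qquad E(x):=-S_0'(x)=Ax+\log(1-e^{-x})
\]
are holomorphic off the cuts $2\pi i\Z+(-\infty,0]$. On $(0,\infty)$ the function $S_0$ is strictly concave, with maximum $C=C(A)>0$ at a point $t_*$. As a supremum of decreasing linear functions of $A$, $C(A)$ is convex and decreasing. We have $C(0+)=\pi^2/6$ and $C(1)=\pi^2/12$.

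If $t>0$ or $0<\sigma<\pi$, integration by parts gives
\begin{equation}\label{eq:J}
J(x):=\int_0^1\frac{s\,ds}{e^{sx}-1}=\frac{\Lambda(x)-x\Lambda'(x)}{x^2}.
\end{equation}
For $|\sigma|<\pi$ this equals $\Li(1-e^{-x})/x^2$, by Euler's reflection formula.

The size of a single summand of our series will be measured by $T(x):=t\Re(S_0(x)/x)$, defined for $t>0$. Since $\Lambda(x)=\sum_{l\ge1}(1-e^{-lx})/l^2$, we have
\begin{equation}\label{eq:T}
T(x)\le\sum_{l\ge1}\frac{\varrho^2+\varrho e^{-lt}}{l^2}-\frac{At^2}2,\qquad\varrho:=\frac t{|x|}.
\end{equation}

\begin{lemma}\label{le:T}
If $t>0$ and $0\le\sigma'\le\sigma$, then $T(t+i\sigma)\le\max\{C/4,\,T(t+i\sigma')\}$.
\end{lemma}

\begin{proof}
If $|x|\ge2t/(1-e^{-t})$, then $(2\varrho+e^{-lt})^2\le1$ for all $l$, and \eqref{eq:T} gives $T(x)\le S_0(2t)/4\le C/4$. By \eqref{eq:J}, $\partial_\sigma T=t\Im J$. So it suffices to show that $\Im J<0$ when $\sigma>0$ and $|x|<2t/(1-e^{-t})$.

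For $\sigma\le3\pi/2$ we write
\[
-\Im J(x)=\frac1{2\sigma^2}\int_0^\sigma u\cot\frac u2\cdot\Bigl(1+\frac{\sinh^2(ut/2\sigma)}{\sin^2(u/2)}\Bigr)^{-1}du.
\]
The last factor is positive and decreasing, and $u\cot\frac u2$ changes sign only at $\pi$. Since $\int_0^{3\pi/2}u\cot\frac u2\,du=\frac{3\pi}2\log2-2\Cl(\frac\pi2)>0$, the integral is positive.

If $\sigma>3\pi/2$, the bound on $|x|$ forces $t>2$ and $|x|<2.32t$. By \eqref{eq:J}, $|x^2J-\pi^2/6|\le(|x|+1)/(e^t-1)$. Hence
\[
|x|^2\Im J\le-\frac{\pi^2t\sigma}{3|x|^2}+\frac{|x|+1}{e^t-1}\le-\frac{2.8}t+\frac{2.32t+1}{e^t-1}<0.\qedhere
\]
\end{proof}

\subsection{Asymptotic tools}
The first lemma allows $q$ to approach any point of the unit circle in any manner.

\begin{lemma}\label{le:rough}
Fix integers $j,k\ge1$ and a sign $\pm$. Let $q\to\zeta$ inside the unit disc, where $|\zeta|=1$. Put $|q|^k=e^{-\lambda}$, $\alpha:=\pm\zeta^j$, $t:=M\lambda$ and $Y:=-\lambda\log|(\pm q^j;q^k)_M|$. The following hold uniformly in $M\ge1$.
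\begin{enumerate}
\item If $\zeta^k=1$, write $q=\zeta e^{-h/k}$ with $h\to0$, and $x=Mh$. Then
\[
Y=t\Re\frac{\Li(\alpha)-\Li(\alpha e^{-x})}x+o(1).
\]
\item If $\zeta^k\ne1$ or $\alpha=-1$, then $Y\le\Lambda(2t)/4+o(1)$.
\item We have $\lambda\log|(q;q)_\infty|\le o(1)$. In the situation of (1), with $\zeta$ of order $d$, the left side is $-\frac{k\pi^2}{6d^2}\cos^2\psi+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[
Y=\Re\sum_{l\ge1}\frac{\lambda(\pm q^j)^l(1-q^{klM})}{l(1-q^{kl})}.
\]
The $l$-th term is uniformly $O(l^{-2})$, so we may argue termwise. Part (1) follows from $\lambda/(1-e^{-lh})=\lambda/(lh)+o(1)$. The same argument gives (3).

The $l$-th term tends to $0$ unless $\zeta^{kl}=1$, and its modulus is always at most $(1-e^{-lt})/l^2+o(1)$. So $Y=o(1)$ if $\zeta$ has infinite order. If $\zeta^k$ has order $d\ge2$, then $Y\le\Lambda(dt)/d^2+o(1)$, and $\Lambda(dt)/d^2\le\Lambda(2t)/4$ by concavity.

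It remains to treat $\zeta^k=1$ and $\alpha=-1$, where by symmetry $\sigma\ge0$. Put $Z:=\Li(-1)-\Li(-e^{-x})$. Then $\Re Z\le0$ by the minimum principle, and $\Im Z\le0$ for $\sigma\le\pi$. Thus $t\Re(Z/x)\le0$ for $\sigma\le\pi$. For $\sigma>\pi$ we get $t\Re(Z/x)\le\frac t\pi\Li(e^{-t})\le\Lambda(2t)/4$, because $2t/\pi\le\sinh(lt)$.
\end{proof}

\begin{remark}\label{rem:sum}
In every series below, the numerator of the summand is $O(e^{-At^2/(2\lambda)+O(t)})$, while $Y$ is bounded. The summands with $t$ beyond a suitable constant therefore contribute $O(1)$, and only $O(1/\lambda)$ others remain. So a bound $e^{(\kappa+o(1))/\lambda}$ with $\kappa>0$ passes from any set of summands to their sum. By compactness, it suffices to verify such a bound along convergent sequences $q\to\zeta$. In case (2) we obtain it with $\kappa=C/4$.
\end{remark}

\begin{lemma}\label{le:EM}
Fix $\psi_1<\pi/2$, and let $h\to0$ with $|\psi|\le\psi_1$. Suppose that $t\ge-1$, and that the half-line $x+h[0,\infty)$ avoids the cuts and has distance at least $d\in(0,1]$ from $2\pi i\Z$. Then
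\[
(e^{-x-h/2};e^{-h})_\infty=\exp\bigl(-\Li(e^{-x})/h+O(|h|/d)\bigr).
\]
For fixed $d$, the error has a uniform expansion in odd powers of $h$ with coefficients holomorphic in $x$. Its first term is $h/(24(e^x-1))$.
\end{lemma}

\begin{proof}
Apply the midpoint Euler--Maclaurin formula to $g(s)=\log(1-e^{-x-sh})$, using $\int_0^\infty|g^{(l)}|\ll_l(|h|/d)^{l-1}$ for $l\ge2$.
\end{proof}

\begin{lemma}\label{le:sum}
Let $\chi$ be periodic, possibly complex. Put $R_\pm(s):=\sum_{\pm\theta>0}\hat\chi(\theta)e^{i\theta s}$ for $\pm\Im s>0$. If $g$ is entire and $s_1<s_2$ are not integers, then
\[
\sum_{s_1<m<s_2}\chi(m)g(m)=\hat\chi(0)\int_{s_1}^{s_2}g\,ds+\sum_\pm\int_{s_1}^{s_2}gR_\pm\,ds,
\]
where the path for $R_\pm$ runs through $\pm\Im s>0$.
\end{lemma}

\begin{proof}
We have $R_+(s)=(1-e^{2\pi is})^{-1}\sum_{0<\theta\le2\pi}\hat\chi(\theta)e^{i\theta s}$. This meromorphic function has residue $-\chi(m)/(2\pi i)$ at $m\in\Z$, and equals $-\hat\chi(0)-R_-(s)$ for $\Im s<0$. Now apply the residue theorem.
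\end{proof}

\begin{lemma}\label{le:circle}
Let $w\ne0$ with $\frac12|\arg w|<\psi_1<\frac\pi2$, and let $\xi\in\R$. Integrate upwards over the segment $\lambda=\sqrt{K(w)/n}$, $|\psi|\le\psi_1$. As the real number $n$ tends to infinity,
\[
\frac1{2\pi i}\int h^{\xi-1/2}e^{w/h+nh}\,dh=\Bigl(\frac wn\Bigr)^{\xi/2}\frac{e^{2\sqrt{nw}}}{2\sqrt{\pi n}}\bigl(1+O(n^{-1/2})\bigr).
\]
The relative error has a complete expansion in powers of $n^{-1/2}$, which vanishes if $\xi=0$. The integral of the absolute value has the same order as the main term.
\end{lemma}

\begin{proof}
By \eqref{eq:K}, the exponential has a unique, non-degenerate maximum on the segment, at the saddle point $\sqrt{w/n}$. So Laplace's method \cite[Chapter 4]{Olv} applies. For $\xi=0$, substitute $u=\sqrt{nh}-\sqrt{w/h}$. The exponent becomes $2\sqrt{nw}+u^2$, and $h^{-1/2}\,dh/du$ is $n^{-1/2}$ plus an odd function of $u$.
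\end{proof}

\section{Asymptotics of $\VVV(q)$}\label{sec:gen}

Put $F(q):=\VVV(-q)$ and $\kappa:=K(W)$. We call a quantity \emph{negligible} if it is $O(e^{\kappa'/\lambda})$ as $\lambda\to0$, for some fixed $\kappa'<\kappa$.

\begin{theorem}\label{thm:gen}
Let $(a,r)\ne(1,1)$. There is $\psi_1\in(\frac12\arg W,\frac\pi2)$ such that the following hold on the circle $|q|=e^{-\lambda/2}$.
\begin{enumerate}
\item Off the arc $q=e^{-h/2}$, $|\psi|\le\psi_1$, the function $F$ is negligible.
\item On this arc, $F$ equals $\Phi(h)+\overline{\Phi(\bar h)}$ if $\theta_0>0$, and $\Phi(h)$ if $\theta_0=0$, up to a negligible error. Here $\Phi$ has a complete, uniform expansion
\[
\Phi(h)\sim\gamma\sqrt{2\pi/h}\;e^{W/h}(1+ch+\cdots).
\]
\end{enumerate}
\end{theorem}

We first construct a contour, then bound $\kappa$ from below, and finally estimate an integral along the contour. A pair $(A,\phi)$ of positive reals is said to be of
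\[
\text{type I if }\phi\le\min\{\pi,(A+1)\pi/3\},\qquad\text{type II if }A=\tfrac14\text{ and }\tfrac{5\pi}{12}<\phi\le\tfrac\pi2.
\]
In \eqref{eq:family} we have $\phi\le\pi/r$, and $\pi/r\le(A+1)\pi/3$ is equivalent to $a\ge r(3-r)$. This fails only for $(a,r)=(1,1)$ and $(1,2)$. So the two types cover all our parameters with $\theta_0>0$.

\subsection{The saddle point and the contour}
Put $S(x):=S_0(x)+i\phi x$ and $y:=1-e^{-x}$. In the strip $0<\sigma<\pi$, \eqref{eq:J} gives
\begin{equation}\label{eq:S}
S(x)=\Li(y)+\tfrac12Ax^2+xS'(x).
\end{equation}
In particular, $W=S(x_0)$ and $D=E'(x_0)=-S''(x_0)$.

\begin{lemma}\label{le:path}
Let $(A,\phi)$ be of type I or II. Then $E(x)=i\phi$ has exactly one solution $x_0=t_0+i\sigma_0$ in the strip, and
\[
\Im W>0,\qquad\tfrac12\arg W<\arg x_0,\qquad\tau_0:=-\arg D\in(0,\pi).
\]
There is a piecewise smooth path $\Gamma$ in $\sigma\ge0$, from $0$ through $x_0$ to infinity, with the following properties.
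\begin{enumerate}
\item $K(S(x))<K(W)$ for all $x\ne x_0$ on $\Gamma$.
\item $\Gamma$ reaches $x_0$ in the direction $e^{i\tau_0}$ or $i$, and leaves in the direction $e^{i\tau_0/2}$. Beyond $x_0$ it is parametrized by $S(x)=W-s$ with $s\ge0$, and $x=i\phi/A+\sqrt{2s/A}+o(1)$ as $s\to\infty$.
\item Points of $\Gamma$ with $t<0$ occur only in type II. They satisfy $\sigma<\pi$ and $|t|\le\min\{0.3\sigma,\,0.32\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: The saddle point.} In the strip, $E'=A+1/(e^x-1)$ has negative imaginary part. Integrating along segments shows that $E$ is injective there.

The function $\Re E$ increases with $\sigma$. It has no zero for $t>t_*$, and one zero $\sigma\in[0,\pi/2)$ for each $t\in[0,t_*]$. These zeros form an arc from $t_*$ to $i\pi/3$, along which $\Im E$ runs monotonically from $0$ to $(A+1)\pi/3$. So $x_0$ exists in type I, with $0\le t_0<t_*$. In type II, any solution has $t_0<0$.

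Let $\beta:=\arg y$. The triangle with vertices $0,1,e^{-x}$ has angle $\sigma$ at $0$ and angle $\beta$ at $1$. By the law of sines, the curve $\mathcal C:=\{\Im E=\phi\}$ is parametrized by $\sigma$ through
\[
\beta=\phi-A\sigma,\qquad e^{-t}=\frac{\sin\beta}{\sin(\beta+\sigma)},\qquad|y|=\frac{\sin\sigma}{\sin(\beta+\sigma)},
\]
where $\sigma,\beta>0$ and $\sigma+\beta<\pi$. On $\mathcal C$ put $\rho:=\Re E=-S'$. Then $dx/d\rho=1/E'$ has positive imaginary part, so $\rho$ increases with $\sigma$. If $\phi<\pi$, then $x\to0$ and $\rho\to-\infty$ as $\sigma\to0$. Moreover,
\begin{equation}\label{eq:side}
t\ge0\iff2\beta+\sigma\le\pi\iff(2A-1)\sigma\ge2\phi-\pi.
\end{equation}

In type II we have $\beta>\pi/3$ for $\sigma\le\pi/3$. At $\sigma=\pi/3$, the concavity of $\log\sin$ gives
\[
\rho=\log\sin\tfrac\pi3-\tfrac14\log\sin\beta-\tfrac34\log\sin(\tfrac{2\pi}3-\beta)\ge\log\sin\tfrac\pi3-\log\sin\tfrac{\pi-\beta}2>0.
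\]
Hence $x_0$ exists and $\sigma_0<\pi/3$. Since $e^{-t}$ increases with $\beta$ and $\beta\le\pi/2-\sigma/4$, we have $-t\le-\log(2\cos\frac\sigma2-1)$. The right side is convex, and is less than $\pi/10$ at $\pi/3$. Thus $-t\le0.3\sigma<0.32$ on $\mathcal C$ for $\sigma\le\pi/3$.

\emph{Step 2: The path up to $x_0$.} If $\phi\le\pi/2$, we follow $\mathcal C$ from $0$ to $x_0$. If $\phi>\pi/2$, then $A>1/2$, and $\mathcal C$ meets the imaginary axis at $i\sigma_1$, where $\sigma_1:=(2\phi-\pi)/(2A-1)\le\pi/3$. In that case we follow the imaginary axis to $i\sigma_1$, and then $\mathcal C$ to $x_0$. In type I this path lies in $t\ge0$, by \eqref{eq:side}. We claim that $K(S)$ increases strictly along it.

On the part in $\mathcal C$ we have $dS=|\rho|\,dx$. So $\Im S$ increases from $0$ or $\Cl(\sigma_1)$, and is positive. Both
\[
\frac xy=\int_0^1\frac{ds}{1-sy}\qquad\text{and}\qquad\frac{\Li(y)}y=\int_0^1\frac{-\log s}{1-sy}\,ds
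\]
have positive imaginary part. So has $x^2/y$, because $0<2\arg x-\beta<\pi$. The upper bound here is clear for $t\ge0$, and in type II it follows from $\arg x<\pi/2+0.3$ and $\beta>\pi/3$. Now \eqref{eq:S} gives $\Im(S/y)>0$, whence $\beta<\arg S<\pi$.

Put $\tau:=-\arg E'\in(0,\pi)$. From $\rho\le0$ we get $|y|\le e^{-At}$, so $(1-A)|y|<1$ in both types. Since $E'=A-1+1/y$,
\begin{equation}\label{eq:tau}
\cot\tau=\frac{\cos\beta-(1-A)|y|}{\sin\beta}>-\tan\frac\beta2,\qquad\text{that is,}\qquad\tau<\frac{\pi+\beta}2.
\end{equation}
Therefore $d\sqrt S$ has argument $\tau-\frac12\arg S\in(-\frac\pi2,\frac\pi2)$, which proves the claim on $\mathcal C$.

For $0<\sigma<\sigma_1$ write $S(i\sigma)=-M(\sigma)+iH(\sigma)$. Then $H=\Cl$, $M(0)=0$ and $M'=(\phi-\frac\pi2)(1-\sigma/\sigma_1)$. Put $d:=\pi/3-\sigma$ and $u:=M'/H'$. We have $M'\le\frac32d$, and $H'\ge\frac{\sqrt3}2d$ by convexity of $H'$. So $0<u\le\sqrt3$. Next, $H-\sigma H'=\int_0^\sigma\frac s2\cot\frac s2\,ds<\sigma$, and hence
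\[
\frac H{H'}<\sigma\Bigl(1+\frac2{\sqrt3d}\Bigr)<3\sigma\Bigl(\frac12+\frac\pi{6d}\Bigr)\le\frac{3M}{M'}.
\]
Thus $2uM/H>2u^2/3\ge u^2-1$. This is equivalent to $H+uM>u|S|$, which says that $2K(S)=|S|-M$ has positive derivative. The claim follows.

In particular, $\Im W>0$. Since $W=x_0^2(A/2+J(x_0))$ and $\Im J(x_0)<0$, we also get $\arg W<2\arg x_0$.

\emph{Step 3: The path beyond $x_0$.} In type I, let $\Omega:=\{t>t_0,\ \sigma>\sigma_0\}$. In type II, remove from this quadrant the sets $\{\sigma\ge2\pi\}$ and $\{t\le0,\ \sigma\ge\pi\}$. We claim that the level set $\Im S=\Im W$ in $\Omega$ accumulates at no boundary point other than $x_0$.

On the side $\sigma=\sigma_0$ we have $\partial_t\Im S=\phi-\Im E>0$, so $\Im S>\Im W$. On the side $t=t_0$, the derivative $\partial_\sigma\Im S=-\Re E$ is negative for $\sigma_0<\sigma<2\pi-\sigma_0$. In type I it is positive on the rest of the period, and $\Im S(x+2\pi i)=\Im S(x)-2\pi At$. So $\Im S<\Im W$ on this side, except at the points $x_0+2\pi ij$ when $t_0=0$. At such a point with $j\ge1$ we have $\partial_t\Im S=-2\pi jA<0$, so $\Im S<\Im W$ at all nearby points of $\Omega$. On the three additional sides in type II, $\Im S$ equals $t(\phi-\frac\pi4)$, $\Cl(\sigma)$ and $t(\phi-\frac\pi2)$, none of which is positive. This proves the claim.

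One branch of $S(x)=W-s$ leaves $x_0$ in the direction $D^{-1/2}$, and so enters $\Omega$. On $\overline\Omega$ we have $S=-\frac A2(x-i\phi/A)^2+O(1)$, so $S$ is proper there. A non-constant holomorphic map lifts paths locally, even at critical points. By the claim, the branch therefore continues inside $\Omega$ for all $s>0$. It has the stated asymptotics, and so meets only finitely many critical points. Finally, $K(W-s)$ decreases strictly to $0$.
\end{proof}

\subsection{The size of the critical value}

\begin{lemma}\label{le:dom}
In both types, $C/4<K(W)<C$. In type II, moreover, $K(W)>0.36$ and $\Im W<G$.
\end{lemma}

\begin{proof}
As $x_0$ is a critical point, $\partial_\phi W=ix_0$, $\partial^2_\phi W=-1/D$ and $\partial_AW=-x_0^2/2$. Also $W\to C$ as $\phi\to0$. Since $\frac12\arg W<\arg x_0$, we have $\partial_\phi\Re\sqrt W<0$, which gives the upper bound.

Put $\ell(w):=\Re w+\sqrt3\Im w$. Taking $\psi=\pi/3$ in \eqref{eq:K} gives $K(W)\ge\ell(W)/4$. So it suffices to prove $\ell(W)>C$. In type I we have $\beta<\pi/2$ at $x_0$, so $\tau_0<3\pi/4$ by \eqref{eq:tau}. Hence $\ell(1/D)>0$, and $\ell(W)$ is concave in $\phi$. We may therefore assume that $\phi$ is as large as type I allows.

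If $A\le2$, then $x_0=i\pi/3$ and $\ell(W)=\pi^2(1-2A)/36+\sqrt3G$. This linear function of $A$ exceeds $2>C(0+)$ at $A=0$, and $0.93>C(1)>C(2)$ at $A=2$. Since $C$ is convex, this case is settled.

If $A\ge2$, then $\phi=\pi$. Put $y_0:=1-e^{-x_0}=|y_0|e^{i\beta}$ and $y_*:=1-e^{-t_*}=e^{-At_*}<\frac12$. Then
\[
\partial_A\bigl(A\,\ell(W)-AC\bigr)=\ell(\Li(y_0))-\Li(y_*),
\]
and it suffices to show that this is non-negative. We have $|y_0|=e^{-At_0}>y_*$. For $0<s\le|y_0|$ we have $|1-se^{i\beta}|\le1$, so $-\log(1-se^{i\beta})$ lies in the first quadrant. Thus $\ell(\Li(se^{i\beta}))$ increases with $s$. The function $\ell(e^{iu})-1=2\cos(u-\frac\pi3)-1$ is at least $0.46u$ on $[0,\frac\pi2]$, by concavity, and at least $-u$ for all $u\ge0$. Therefore
\[
\ell(\Li(y_0))-\Li(y_*)\ge\sum_{l\ge1}\frac{y_*^l}{l^2}\bigl(\ell(e^{il\beta})-1\bigr)\ge\beta y_*\bigl(0.46-(2\log2-1)\bigr)>0.
\]

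In type II we start from $\phi=5\pi/12$, where $W=\pi^2/72+iG$ and $\ell(W)>1.89$. Beyond this value, $\partial_\phi\Im W=t_0<0$ and $\partial_\phi\ell(W)=\sqrt3t_0-\sigma_0\ge-(1+0.3\sqrt3)\pi/3>-1.6$. Hence $\ell(W)>1.47$. By convexity, $C(\frac14)\le\frac34C(0+)+\frac14C(1)<1.44$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gen}}
Put $\psi_*:=\frac12\arg W$. Choose $\psi_1\in(\psi_*,\frac\pi2)$ with $\frac{\pi^2}6(\cos^2\psi_1+\cos\psi_1)<\kappa$. In type II we take $\tan\psi_1=9$. This is allowed by Lemma~\ref{le:dom}, since $\tan\psi_*=\Im W/(2\kappa)$.

For (1), apply Lemma~\ref{le:rough} to $(q;q^2)_{rm}$, together with Remark~\ref{rem:sum}. If $q\to\zeta\ne1$, the exponent is at most $C/4<\kappa$. If $q\to1$ with $|\psi|\ge\psi_1$, it is at most $\frac{\pi^2}6(\cos^2\psi_1+\cos\psi_1)$ by \eqref{eq:T}. This proves (1).

Now let $|\psi|\le\psi_1$.

\emph{Step 1: An integral representation.} We have $F(e^{-h/2})=\sum_{m\ge1}\chi(m)f(rmh)$ with the entire function
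\[
f(x):=e^{-Ax^2/(2h)-Bx}\frac{(e^{-x-h/2};e^{-h})_\infty}{(e^{-h/2};e^{-h})_\infty}.
\]
By the transformation law of the eta function, the denominator is $\sqrt2\exp(-\frac{\pi^2}{6h}-\frac h{48})$, with exponentially small relative error. Under the hypotheses of Lemma~\ref{le:EM} we get
\begin{equation}\label{eq:f}
f(x)=2^{-1/2}\exp\bigl(S_0(x)/h-Bx+O(|h|/d)\bigr).
\end{equation}
For fixed $d$, the expansion of the error begins with $\frac h{48}(1+\frac2{e^x-1})$. Lemma~\ref{le:sum}, with $s_1=1/(2r)$ and $s_2\to\infty$, yields
\begin{equation}\label{eq:int}
F(e^{-h/2})=\frac{\hat\chi(0)}{rh}\int_{h/2}^\infty f(x)\,dx+I(h)+\overline{I(\bar h)},\qquad I(h):=\frac1{rh}\int_{h/2}^\infty f(x)R_+\Bigl(\frac x{rh}\Bigr)dx.
\end{equation}
The path for $I$ may be deformed within $\Im(x/h)>0$. Its direction at infinity may be turned between $\psi$ and $0$, since $f$ has Gaussian decay in these directions. Assume until Step 4 that $\theta_0>0$.

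\emph{Step 2: Bounds along the contour.} Set aside, for the moment, type II with $\tan\psi<-3$. Replace every point of $\Gamma$ with $t>0$ and $\sigma<t\tan\psi$ by the point $t+it\tan\psi$ above it. The resulting path $\Gamma_h$ lies in $\Im(x/h)\ge0$. Let $\varepsilon:=\frac14\cot\psi_1$. We integrate from $h/2$ to $(\frac12+i\varepsilon)h$, and then along $\Gamma_h+(\frac12+i\varepsilon)h$. On this path $R_+(x/rh)=O(|e^{i\phi x/h}|)$.

Formula \eqref{eq:f} applies on this path with $d\gg|h|$. Indeed, the shift increases real parts by at least $\lambda/4$. For a point of $\Gamma$ with $t<0$, the half-line in the direction $h$ meets the imaginary axis at a height between $0.1\sigma$ and $\pi+2.88<2\pi$, by Lemma~\ref{le:path}(3). The shift changes $S/h$ by $O(|x|+\log(1/|h|))$. So, up to a factor $|h|^{-O(1)}e^{O(|x|)}$, the integrand is bounded by $|e^{S(x)/h}|$ with $x\in\Gamma_h$.

At points which were not moved, $\lambda\Re(S/h)\le K(S)\le\kappa$. Equality holds throughout only for $x=x_0$ and $\psi=\psi_*$. At moved points $x/h$ is real, so $\lambda\Re(S/h)=T(x)$. By Lemma~\ref{le:T}, this is at most the larger of $C/4$ and the supremum of $T$ on $\Gamma\cap\{t>0\}$. Taking $h=x$ in \eqref{eq:K} gives
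\[
T(x)=K(S)-|S|\sin^2\bigl(\arg x-\tfrac12\arg S\bigr).
\]
So that supremum is less than $\kappa$, by Lemma~\ref{le:path} and $\arg x_0>\psi_*$. For large $|x|$, both kinds of points satisfy $-\lambda\Re(S/h)\gg|x|^2$. By compactness, everything outside an arbitrarily small neighbourhood of $(x,\psi)=(x_0,\psi_*)$ is negligible.

In the case set aside, we use the positive real axis in place of $\Gamma$. On it,
\[
\lambda\Re(S/h)=S_0(t)\cos^2\psi+\phi t\sin\psi\cos\psi\le C/10,
\]
so $I(h)$ is negligible. Since $e^{W/h}$ is also negligible away from $\psi_*$, it remains to treat $\psi$ near $\psi_*$.

\emph{Step 3: The saddle point.} Near $x_0$, the set $\Re(e^{-i\psi_*}(S-W))<0$ consists of two valleys, centred on the directions $\pm e^{i(\tau_0+\psi_*)/2}$. By \eqref{eq:K} and Lemma~\ref{le:path}(1), each of the two arcs of $\Gamma$ at $x_0$ lies in a valley. By Lemma~\ref{le:path}(2), $\Gamma$ comes from the valley with the minus sign and enters the other one.

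Since $\arg x_0>\psi_*$, no point near $x_0$ was moved. For the same reason, $R_+(x/rh)=\hat\chi(\theta_0)e^{i\phi x/h}$ there, with exponentially small relative error. Laplace's method and \eqref{eq:f} now give, up to a negligible error, the complete expansion
\[
I(h)\sim\frac{\hat\chi(\theta_0)e^{W/h-Bx_0}}{\sqrt2\,rh}\sqrt{\frac{2\pi h}D}\biggl(1+h\Bigl(\frac{1+2p}{48}+\frac{B^2}{2D}-\frac{BS'''}{2D^2}+\frac{S''''}{8D^2}+\frac{5(S''')^2}{24D^3}\Bigr)+\cdots\biggr).
\]
At $x_0$ we have $S'''=p(1+p)$ and $S''''=-p(1+p)(1+2p)$. This proves (2) for $\theta_0>0$.

\emph{Step 4: Non-zero mean.} Let $\theta_0=0$, so that $x_0=t_*$ and $W=\kappa=C$. Move the first integral in \eqref{eq:int} to the positive real axis. Laplace's method at $t_*$ gives $\Phi(h)$. To bound $I(h)$, apply Step 2 with an auxiliary $\phi>0$ of type I such that $r\phi$ is below every positive frequency of $\chi$. By the upper bound in Lemma~\ref{le:dom}, $I(h)$ is negligible.\qed

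\section{Asymptotics of the coefficients $V(n)$}\label{sec:coef}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For $\theta_0>0$ we have $\Im W>0$, so $\mu,\nu>0$. Take $\lambda=\sqrt{2\kappa/n}$ in Cauchy's formula
\[
(-1)^nV(n)=\frac1{4\pi i}\int_{\lambda-2\pi i}^{\lambda+2\pi i}F(e^{-h/2})e^{nh/2}\,dh.
\]
Then $|e^{nh/2}|=e^{\kappa/\lambda}$ and $2\kappa/\lambda=\mu\sqrt n$. All negligible terms, including the whole minor arc, therefore contribute $O(e^{\mu'\sqrt n})$ for some $\mu'<\mu$. On the major arc $|\psi|\le\psi_1$, apply Lemma~\ref{le:circle} termwise, with $n/2$ in place of $n$. The function $\Phi(h)$ contributes
\[
\frac\gamma{2\sqrt n}e^{\sqrt{2nW}}\bigl(1+c\sqrt{2W}\,n^{-1/2}+\cdots\bigr),
\]
and $\overline{\Phi(\bar h)}$, when present, contributes the complex conjugate.
\end{proof}

\subsection{The series of Andrews}\label{sec:special}
Take $\chi(m)=(-1)^m$. Then $(a,r,b)=(2,1,-1)$ gives $v_2$, and $(2,2,0)$ gives $v_4-1$. In both cases $x_0=i\pi/3$ and $\arg\gamma=\pi/4$. The remaining data are as follows.
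\[
\begin{array}{c|ccc}
&W&c&P(j)\\\hline
v_2&-\frac{\pi^2}{12}+iG&\frac1{12}-\frac{17\sqrt3}{432}i&(4.6361\ldots)(j+\frac14)^2-0.1016\ldots\rule{0pt}{15pt}\\[4pt]
v_4&iG&-\frac{17\sqrt3}{432}i&\frac{\pi^2}G(j+\frac14)^2+\frac{17\sqrt3}{216}
\end{array}
\]
The leading terms agree with \cite[Theorem B]{KKSW}, our $W$ being twice theirs. The next term moves the zeros of the oscillating factor by the non-zero constant $-\delta$, so it is needed to locate the failures of the pattern.

For $v_3$ we use Ramanujan's identity $v_3(q)=v_1(-q)-2v_4(q)+2$, see \cite[(19.7.1)]{AB} and \cite[Section 4]{KKSW}. Lemma~\ref{le:rough}(2) applies to $(-q^2;q^2)_m$ at every $\zeta$. So $|v_1(q)|\le e^{(C(1/2)/4+o(1))/\lambda}$ on $|q|=e^{-\lambda/2}$. By Lemma~\ref{le:dom}, this is negligible for the parameters of $v_4$. Hence $-V_3(n)/2$ has the same expansion as $V_4(n)$.

\section{The sign patterns of $V(n)$}\label{sec:sign}

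\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $\chi$ has non-zero mean, then $(-1)^nV(n)\sim\gamma e^{\mu\sqrt n}/(2\sqrt n)$ with $\gamma\ne0$, and the assertion follows. Otherwise, Theorem~\ref{thm:B} with $N=2$ can be written as
\[
(-1)^nV(n)=\frac{|\gamma|e^{\mu\sqrt n}}{\sqrt n}\bigl(1+O(n^{-1/2})\bigr)\Bigl(\cos\bigl(\nu\sqrt{n+\delta}+\arg\gamma\bigr)+O(n^{-1})\Bigr).
\]
For $P(j-1)<n<P(j)$, the cosine has sign $(-1)^j$ and absolute value $\asymp d_nn^{-1/2}$. This proves (i) for large $L$.

Let $n_j$ be an integer nearest to $P(j)$, with $j$ large. By (i), $(-1)^nV(n)$ has sign $(-1)^j$ for $n_{j-1}<n<n_j$. So only the indices $n_j-1$ and $n_j$ can be counted in (ii). Whether $V(n_j)$ is positive, negative or zero, exactly one of the two is counted. There are $\frac\nu\pi\sqrt X+O(1)$ positive $j$ with $P(j)\le X$, which proves (ii). The $n_j$ have density zero, so the almost alternating pattern follows. The statement on $V_3$ follows from Section~\ref{sec:special}.
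\end{proof}

\begin{remark}
For $v_2$, the values $P(3),P(4),P(5)$ are about $48.87$, $83.64$, $127.68$. For $v_4$, the values $P(2),P(3),P(4)$ are about $49.37$, $102.85$, $175.78$. Their integer parts are the exceptional indices tabulated in \cite{Kal}.
\end{remark}

\section{Sign patterns of length $k$}\label{sec:k}

We now prove Theorem~\ref{thm:C}. Put $A:=2/k$, $D:=E'(t_*)$ and $|q|^k=e^{-\lambda}$. As $k\to\infty$, the equation $E(t_*)=0$ gives
\[
t_*=\log k-\log\log k+O(1),\qquad D\sim\frac{2\log k}k,\qquad C\to\frac{\pi^2}6.
\]
In estimates not involving $h$ or $\lambda$, implied constants are absolute and $o(1)$ refers to $k\to\infty$. The limit $\lambda\to0$ is always taken with $k$ fixed.

\subsection{The dominant root of unity}
Let $\zeta=-e^{i\omega}$ be a $k$-th root of unity of order $d$. By symmetry we take $0\le\omega\le\pi$. Put
\[
\eta:=\frac{k\pi^2}{6d^2},\qquad\Delta:=\frac{\pi\omega}2+\eta,\qquad U(x):=\Li(e^{i\omega})-\eta-\Li(e^{i\omega-x})-\frac{Ax^2}2,
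\]
and $T_\zeta(x):=t\Re(U(x)/x)$. Consider the $m$-th summand of $v^{\{k\}}(q)$, including the factor $(q;q)_\infty$. By Lemma~\ref{le:rough}, at $q=\zeta e^{-h/k}$ and for bounded $m\lambda$ it has modulus $e^{(T_\zeta(mh)+o(1))/\lambda}$ as $h\to0$. Near points which are not $k$-th roots of unity, the exponent is at most $C/4$.

Let $\omega_0$ be the least positive value of $\omega$, with corresponding $\zeta_0$, $d_0$ and $\Delta_0$. These are as follows.
\[
\begin{array}{c|ccc}
&\omega_0&d_0&6k\Delta_0/\pi^2\\\hline
k\text{ odd}&\pi/k&k&4\\
k\equiv0\pmod4&2\pi/k&k&7\\
k\equiv2\pmod4&2\pi/k&k/2&10
\end{array}
\]
Every larger $\omega$ is at least $\omega_0+2\pi/k$, and always $\eta\ge\pi^2/(6k)$. Hence
\begin{equation}\label{eq:gap}
\Delta\ge\Delta_0+\frac{\pi^2}{2k}\qquad(\omega>\omega_0).
\end{equation}

\begin{lemma}\label{le:loc}
Put $\kappa':=C-\Delta_0-1/k$. If $k$ is large, $t>0$ and $T_\zeta(x)\ge\kappa'$, then $\zeta=\zeta_0$, $(\arg x)^2\le2/k$ and $t=t_*+o(1)$.
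\end{lemma}

\begin{proof}
Write $\psi=\arg x$. We have $\kappa'\to\pi^2/6$, while termwise estimation gives $T_\zeta(x)\le\Lambda(t)$. So $t\to\infty$. Then
\[
T_\zeta(x)\le\cos\psi\,\Re\bigl(e^{-i\psi}\Li(e^{i\omega})\bigr)-\eta\cos^2\psi+o(1)
\]
forces $\psi,\omega,\eta\to0$. In particular $\omega\ne0$, since otherwise $\eta=k\pi^2/24$. Now
\begin{align*}
T_\zeta(x)&=\Bigl(\frac{\pi^2}6-\Delta+\frac{\omega^2}4\Bigr)\cos^2\psi+\Cl(\omega)\sin\psi\cos\psi-\Li(e^{-t})-\frac{At^2}2+O\bigl(e^{-t}(\omega^2+t^2\psi^2)\bigr)\\
&\le S_0(t)-\Delta-\psi^2+O(\omega^2\log^2\omega).
\end{align*}
The last error is $o(\Delta)$. So \eqref{eq:gap} gives $\omega=\omega_0$, and then $C-S_0(t)+\psi^2\le2/k$. Finally, $S_0$ is concave, $-S_0''\asymp D$ for $|t-t_*|\le1$, and $kD\to\infty$. Hence $t-t_*\to0$.
\end{proof}

\subsection{The major arcs}
Fix a small absolute constant $\varepsilon>0$. Let $q=\zeta_0e^{-h/k}$ with $|\psi|\le2k^{-1/2}$, and choose $s_1,s_2\in\frac12+\Z$ nearest to $(t_*\mp\varepsilon)/\lambda$. We keep only the summands with $s_1<m<s_2$, on this arc and its conjugate. By Lemma~\ref{le:loc} and Remark~\ref{rem:sum}, the error is at most $e^{(\kappa'+o(1))/\lambda}$ on the whole circle.

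The summands kept are $\chi(m)g(m)$, where $\chi(m):=\zeta_0^{m(m-1)}$ and
\[
g(s):=(q;q)_\infty\,e^{-s(s-1)h/k}\frac{(-qe^{-sh};e^{-h})_\infty}{(-q;e^{-h})_\infty}=h^{-1/2}e^{U(x)/h}\bigl(g_0(x)+O_k(|h|)\bigr),\qquad x=sh.
\]
The second equality follows from Lemma~\ref{le:EM} and the transformation law of the eta function. It holds for $|x-t_*|\le1$, with $g_0$ holomorphic and without zeros.

Squaring the Gauss sum shows that $|\hat\chi(2\pi j/d_0)|^2$ equals $1/d_0$ if $d_0$ is odd, and $(1-(-1)^j)/d_0$ if $4\mid d_0$. Put $\phi:=2\pi/d_0$. The three integrals in Lemma~\ref{le:sum} thus have the leading phases $U_j(x):=U(x)+ij\phi x$ with $j\in\{0,\pm1\}$. The integral with $j=0$ is absent exactly when $4\mid k$.

For $|x-t_*|\le1$ we have $U''(x)=-D(1+O(|x-t_*|+1/k))$. Moreover,
\[
U'(t_*)=O(D/k),\qquad U(t_*)=C-\Delta_0+i\Cl(\omega_0)+O(k^{-2}\log k).
\]
Since $\phi/D\asymp1/\log k$, Rouch\'e's theorem gives a critical point $x_j=t_*+(ij+o(1))\phi/D$ of $U_j$. Its critical value is
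\begin{equation}\label{eq:Wj}
W_j=C-\Delta_0+i\bigl(\Cl(\omega_0)+j\phi t_*\bigr)-(j^2+o(1))\frac{\phi^2}{2D}.
\end{equation}
Here $\phi^2/D\asymp1/(k\log k)$ and $\arg W_j=O(k^{-1}\log k)$. Consequently
\begin{equation}\label{eq:Kj}
K(W_j)=C-\Delta_0-(j^2+o(1))\frac{\phi^2}{2D}>\kappa'.
\end{equation}

We take the $j$-th integral along the segments from $s_1h$ to $x_j$ and from $x_j$ to $s_2h$. For $j=\pm1$ they lie on the correct side of the line of poles, because $j\arg x_j\asymp(\log k)^{-2}$ is much larger than $|\psi|$. On them $R_\pm(s)=O_k(|e^{\pm i\phi s}|)$. The segments make an angle $o(1)$ with the real axis, and along them $U_j-W_j=-\frac D2(x-x_j)^2(1+O(\varepsilon))$. So Laplace's method applies, uniformly on the arc. It gives
\[
\sum_{s_1<m<s_2}\chi(m)g(m)=\sum_jh^{-1}e^{W_j/h}\bigl(\gamma_j+O_k(|h|)\bigr),
\]
where $j$ runs over the integrals present and each $\gamma_j$ is non-zero.

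\subsection{Proof of Theorem~\ref{thm:C}}
Let $\kappa$ be the largest $K(W_j)$ among the integrals present. If $4\nmid k$, it is attained only at $j=0$ by \eqref{eq:Kj}, and $\Im W_0>0$ by \eqref{eq:Wj}. If $4\mid k$, then $\phi=\omega_0$ and $\Cl(\omega_0)=\omega_0(\log k+O(1))$. So $\Im W_1\sim2\omega_0\log k$ and $\Im W_{-1}\sim\omega_0\log\log k$ are positive and distinct.

Apply Cauchy's formula with $\lambda=\sqrt{k\kappa/n}$, and Lemma~\ref{le:circle} with $n/k$ in place of $n$. We obtain
\[
V^{\{k\}}(n)=n^{-1/4}e^{2\sqrt{\kappa n/k}}\Bigl(\Re\bigl(\zeta_0^{-n}\Psi(\sqrt n)\bigr)+O_k(n^{-1/2})\Bigr).
\]
Here $\Psi(s)=\sum\gamma_j'e^{i\nu_js}$ has one or two terms, with $\gamma_j'\ne0$ and distinct $\nu_j>0$.

Let $\mathbb T$ be the closure of the group $\{(e^{i\nu_js})_j:s\in\R\}$. It is a connected torus. Since $\xi\sqrt n$ is equidistributed modulo $1$ for every real $\xi\ne0$, Weyl's criterion shows that the points $(e^{i\nu_j\sqrt n})_j$ are equidistributed in $\mathbb T$. Each function $\Re(\zeta_0^l\Psi)$ extends to a real-analytic function on $\mathbb T$. It is not identically zero, because the $\nu_j$ are positive and distinct, so its zero set has measure zero. The upper density of the $n$ with $\min_l|\Re(\zeta_0^l\Psi(\sqrt n))|<\varepsilon'$ therefore tends to $0$ with $\varepsilon'$.

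Since $\Psi(\sqrt{n+l})-\Psi(\sqrt n)\to0$, it follows that for almost all $n$ and all $0\le l<k$, the coefficient $V^{\{k\}}(n+l)$ has the sign of $\Re(\zeta_0^{-n-l}\Psi(\sqrt n))\ne0$. The points $\zeta_0^{-n-l}\Psi(\sqrt n)$ run $k/d_0$ times through a regular $d_0$-gon centred at $0$. The numbers of its vertices on the two sides of the imaginary axis are equal if $d_0$ is even, and differ by one if $d_0$ is odd. The values of $d_0$ in the table now give the theorem.\qed

\section{Future directions}\label{sec:fut}

We have not proved Andrews' prediction that $|V_j(n)|\to\infty$ with no exceptional set. Theorem~\ref{thm:A} reduces it, for $j=2,3,4$, to the integers $n$ within $O(n^{-1/2})$ of a value of $P$. Excluding extreme cancellation at all such $n$ appears to require Diophantine information about $G$ and $\pi$ that we do not have. We have also not made the lower bound on $k$ in Theorem~\ref{thm:C} explicit, and the question of \cite{KKSW} remains open for small $k$.

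\end{document}
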